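\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\bigskip\bigskip\bigskip
\begin{center}
{\Large\bf BRANE CREATION BEYOND THE $s$-RULE\\[2mm] VIA $M$-THEORY}
\end{center}
\bigskip\bigskip\bigskip
\begin{abstract}
{\normalsize
The classical $M$-theory ground state is determined for $N$ Dirichlet
fourbranes suspended between $n$ NS fivebranes and one sixbrane, when $N>n$
and the $s$-rule forbids a holomorphic curve. It is a non-holomorphic disc in
the Taub-NUT space. A non-parallel calibration proves that it is the only
surface of least area with its boundary. Its type IIA limit has $N$
fourbranes on one side of the crossing and $N-n$ anti-fourbranes on the
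other, so brane creation holds without supersymmetry. The leading energy
above the BPS bound is obtained in closed form on both sides. This answers a
question of Bachas and Green.
}
\end{abstract}
\end{titlepage}

\section{Introduction}

A fourbrane appears when a Dirichlet sixbrane passes through an NS
fivebrane.\cite{HW} Nakatsu, Ohta, Yokono and Yoshida\cite{NOYY} and
Yoshida\cite{Y} derived this from $M$-theory by following a holomorphic curve
in the Taub-NUT space to its type IIA limit. Bachas and Green\cite{BG},
working with membranes, showed that for one flat brane the method covers only
this curve and its mirror image. No holomorphic curve describes two or more
suspended branes, which is the $s$-rule (see also Ref.~\cite{HOO}). They
noted that the ground state of the other configurations should be a
non-holomorphic surface, and asked for its energy. Cottrell, Hashimoto and
Pillai\cite{CHP} found a stationary solution and its energy in the Yang-Mills
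limit of the type IIB system, and left the brane embedding open. We know of
no later solution.

In this paper we find these ground states and prove brane creation for them.
The $M$-theory circle has circumference $4\pi R$, and the sixbrane is at
$x^6=x_0$. The fivebrane is held at $x^6=0$ on a uniformly wound loop of
radius $L$, whose winding numbers $N>n\ge1$ violate the $s$-rule. The results
are as follows.
\begin{itemize}
\item[(i)] For all $R$, $L$ and $x_0$, the loop bounds exactly one oriented
surface of least area. No symmetry or topology is assumed of the competing
surfaces. The minimizer is a disc through the sixbrane, and it is not
holomorphic in any complex structure of the hyperk\"ahler family.
\item[(ii)] As $R\to0$ with $L$ and $x_0$ fixed, it becomes $n$ flat NS
fivebranes. They are joined to the sixbrane by $N$ fourbranes if $x_0>0$, and
by $N-n$ anti-fourbranes if $x_0<0$.
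\item[(iii)] In the same limit its area exceeds the BPS bound by
\begin{equation}\label{Eminus}
{\cal E}=8\pi(N-n)R\,|x_0|+O\big(R^2\ln(L/R)\big)
\end{equation}
if $x_0\le0$, and if $x_0>0$ by
\begin{equation}\label{Eplus}
{\cal E}=\frac{2\pi nL^2}{\Gamma(1-n/N)}
\left(\frac{2N}{n}\,\frac{R\,e^{-x_0/R}}{x_0+\sqrt{x_0^2+L^2}}\right)^{n/N}
\big(1+o(1)\big)~.
\end{equation}
\end{itemize}
As in Refs.~\cite{NOYY,Y,BG}, the brane is a classical probe whose energy is
its tension times its area. Quantum and higher derivative corrections are not
considered. The case $n=1$ is the problem of Ref.~\cite{BG}.

In section~\ref{BC} we prove (i) and (ii). We use three classical ideas:
reduction by a circle symmetry\cite{HsL}, the first order form of the minimal
surface equation given by the twistor lift\cite{ES,FT}, and
calibration\cite{HL}. The main new step is a set of inequalities which turns
the family of symmetric solutions into a calibration of the whole space. In
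section~\ref{EB} we prove (iii). We also show that the logarithmic bending of
the fivebrane is no longer fixed by its winding.

\section{Brane Creation Without Supersymmetry}\label{BC}

We follow the setup of Ref.~\cite{Witten}. The fivebrane worldvolume is
${\bf R}^4\times\Sigma$, where $\Sigma$ is an oriented surface in the
Taub-NUT space $Q$. We introduce dimensionless coordinates centered on the
sixbrane,
\begin{equation}
v=x^4+ix^5=R\rho e^{i\phi}~,\quad x^6=x_0+Rb~,\quad
(\rho,b)=(r\sin\theta,\,r\cos\theta)~.
\end{equation}
In units of $R^2$, the metric and the K\"ahler form are
\begin{align}
ds^2&=V(d\rho^2+db^2+\rho^2d\phi^2)+V^{-1}\Theta^2~,\\
\omega&=V\rho\,d\rho\wedge d\phi+db\wedge\Theta~,
\end{align}
with $V=1+1/r$ and $\Theta=d\sigma+\cos\theta\,d\phi$. The angles
$\phi_{1,2}=(\phi\pm\sigma)/2$ have period $2\pi$. With
$u_{1,2}=\sqrt{r\pm b}$, the functions $u_1e^{i\phi_1}$ and $u_2e^{i\phi_2}$
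are smooth coordinates which identify $Q$ with ${\bf R}^4$. The functions $v$
and $y=u_2e^{-b/2+i\phi_2}$ are holomorphic.

The boundary of $\Sigma$ is the loop
\begin{equation}\label{loop}
|v|=L~,\quad x^6=0~,\quad \phi=n\alpha~,\quad \phi_2=N\alpha
\qquad(0\le\alpha\le2\pi)~.
\end{equation}
We take $n$ and $N$ coprime. A common factor only multiplies the loop and the
minimizer by that factor, and the proofs are unchanged. For $0\le N\le n$ the
loop bounds the holomorphic curve $y^{n-N}={\rm const}\cdot(v/y)^N$. The
curve of Refs.~\cite{NOYY,Y} is the case $n=N=1$. The isometry
$(b,\sigma)\to(-b,-\sigma)$ exchanges $N$ and $n-N$. Thus all the remaining
cases reduce to $N>n$, which we assume from now on. We put
\begin{equation}
k=N/n>1~,\qquad \ell=k-1>0~,\qquad m=2k-1~.
\end{equation}
The loop is an orbit of the Killing vector
$K=\partial_\phi-m\partial_\sigma$.

\subsection{Geometry of the fivebrane}\label{geom}

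We consider surfaces $\sigma=-m\phi$ which $K$ sweeps out from a curve
$w(t)=\rho+ib$ in the half plane $\rho>0$. We use the abbreviations
\begin{equation}
h=\frac1{1+r}~,\quad M=m-\cos\theta~,\quad G=\frac MV=rhM~,\quad
F=\rho+iG=|F|e^{i\gamma}~.
\end{equation}
Then $0<G<2k\min(1,r)$ and $0<\gamma<\pi/2$. Also $\Theta(K)=-M$ and
$|K|^2=V|F|^2$.

In a hyperk\"ahler four-manifold, a minimal surface is holomorphic with
respect to a complex structure which itself varies conformally along the
surface.\cite{ES,FT} This suggests the equation
\begin{equation}\label{flow}
w'=e^{i\delta}\bar F~,\qquad
\cos\delta=\tanh t~,\quad \sin\delta=\frac1{\cosh t}~,
\end{equation}
where the prime is $d/dt$, so that $\delta'=-\sin\delta$. In components,
\begin{equation}\label{comp}
\rho'=\rho\cos\delta+G\sin\delta~,\qquad b'=\rho\sin\delta-G\cos\delta~.
\end{equation}
We use eq.~(\ref{flow}) only as an ansatz, since minimality will follow from
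subsection~\ref{least}. The induced metric is $V|F|^2(dt^2+d\phi^2)$, and
$\omega$ restricts to $\cos\delta$ times the area form. This ratio is constant
on a curve which is holomorphic in any of the hyperk\"ahler complex
structures. Hence our surfaces are holomorphic in none of them.

One consequence of eq.~(\ref{flow}) will be needed twice. We identify vectors
in the half plane with complex numbers. Then $V\bar F$ is the gradient of
\begin{equation}
S=\tfrac12\rho^2+r-mb~.
\end{equation}
The Hessian $H$ of $S$ has trace $V$, so it has the form
$H(z)=\frac12Vz+\mu\bar z$. It follows that
$e^{i\delta}H(e^{i\delta}\bar F)=H(\bar F)+i\sin\delta\,e^{i\delta}V\bar F$.
Differentiating $Vw'=e^{i\delta}\nabla S$, we obtain
\begin{equation}\label{newton}
(Vw')'=H(\bar F)~.
\end{equation}

\subsubsection*{Solutions leaving the sixbrane}

Put $u=u_1+iu_2$ and $\tau=e^t$. Then $w=i\bar u^2/2$ and
$G=h(\ell u_1^2+ku_2^2)$, and eq.~(\ref{flow}) becomes the smooth autonomous
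system
\begin{equation}\label{usys}
u'=\frac{1+i\tau}{1-i\tau}\cdot
\frac{\ell u_1-iku_2-\frac i2\bar u\,u_1u_2}{1+|u|^2/2}~,\qquad \tau'=\tau~.
\end{equation}
The origin of $(u_1,u_2,\tau)$ is a hyperbolic fixed point with exponents
$(\ell,-k,1)$. Its local unstable manifold is a smooth graph over the
$(u_1,\tau)$ plane. It contains the $u_1$ axis and the $\tau$ axis, which are
invariant. So it has the form $u_2=u_1\tau\,\kappa(u_1,\tau)$ with $\kappa$
smooth, and the lowest order of eq.~(\ref{usys}) gives $\kappa(0,0)=\ell/k$.

On this manifold $u_1'/u_1-\ell$ is a smooth function vanishing at the
origin. We can therefore integrate the equation for $e^{-\ell t}u_1$ from
$t=-\infty$. For each $A\ge0$ we obtain one solution, smooth in $A$, with
\begin{equation}\label{start}
u_1=Ae^{\ell t}(1+o(1))~,\qquad u_2=\frac\ell kAe^{kt}(1+o(1))
\qquad(t\to-\infty)~.
\end{equation}
These relations may be differentiated in $t$ and $A$. The leading terms solve
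exactly the part of eq.~(\ref{usys}) which is linear in $u$. Hence, for each
fixed $T$,
\begin{equation}\label{smallA}
u=A\Big(e^{\ell t}+i\frac\ell ke^{kt}\Big)+O(A^2e^{\ell t})
\qquad(t\le T,\ A\to0)~.
\end{equation}

Let $A>0$. From eq.~(\ref{comp}) we find
\begin{equation}\label{Y}
Y(t)\equiv\rho\sin\delta=\int_{-\infty}^tG\sin^2\!\delta\;dt~.
\end{equation}
Thus $0<\rho<2ke^t$, the solution exists for all $t$, and $\rho\to\infty$ as
$t\to\infty$. We call the resulting surface, with the point $r=0$ added,
$\Sigma_A$.

\subsubsection*{Three inequalities}

Define two angles by
\begin{equation}
\eps=2\gamma-\delta~,\qquad \psi=\theta-\eps~.
\end{equation}
Eq.~(\ref{flow}) then reads $w'=e^{-i\eps}F$. Since $w=ire^{-i\theta}$, this
is
\begin{equation}\label{polar}
r'=G\cos\psi+\rho\sin\psi~,\qquad r\theta'=\rho\cos\psi-G\sin\psi~.
\end{equation}
Equivalently,
\begin{equation}\label{polar2}
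Gr'+\rho r\theta'=|F|^2\cos\psi~,\qquad \rho r'-Gr\theta'=|F|^2\sin\psi~.
\end{equation}
The differential of $G$ is
\begin{equation}\label{dG}
dG=\frac hr\,(G\,dr+\rho r\,d\theta)~.
\end{equation}
So $G'=(h/r)|F|^2\cos\psi$, and
$\gamma'=h\sin\theta\cos\psi-\sin\gamma\cos(\gamma-\eps)$. Using
$2\sin\gamma\cos(\gamma-\eps)=\sin\delta+\sin\eps$, we obtain
\begin{equation}\label{eps}
\eps'=2h\sin\theta\cos\psi-\sin\eps=h\theta'-a~,
\end{equation}
where
\begin{align}
a&\equiv\sin\eps-h\sin\theta\cos\psi-h^2M\sin\psi \label{a1}\\
&=a_1\cos\psi-a_2\sin\psi~,\qquad
a_1=(1-h)\sin\theta~,\quad a_2=\cos\theta+h^2M~. \label{a2}
\end{align}
Therefore
\begin{equation}\label{psi}
\psi'=(1-h)\theta'+a=2h\rho\cos\psi-(\cos\theta+hM)\sin\psi~.
\end{equation}
From $h'=-h^2r'$ we have
\begin{align*}
a_1'-(1-h)a_2\theta'&=\frac{h^2}r(\rho r'-Gr\theta')~,\\
a_2'+(1-h)a_1\theta'&=-\frac{2h^2}r(Gr'+\rho r\theta')~.
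\end{align*}
With eq.~(\ref{polar2}), the derivative of eq.~(\ref{a2}) is then
\begin{equation}\label{aprime}
a'=\frac{3h^2}r|F|^2\sin\psi\cos\psi-(a_1\sin\psi+a_2\cos\psi)\,a~.
\end{equation}

We claim that on every $\Sigma_A$, for all $t$,
\begin{equation}\label{key}
\psi>0~,\qquad \eps>0~,\qquad a>0~.
\end{equation}

First, consider $t\to-\infty$. By eq.~(\ref{start}) we have $r,\theta\to0$,
$\gamma\to\pi/2$ and $\delta\to\pi$, so $\eps$, $\psi$ and $a$ tend to zero.
A function $f$ with $f(-\infty)=0$ and $f'+cf>0$, where $c(t)\ge0$, is
positive, as an integrating factor shows. We apply this near $t=-\infty$,
first to eq.~(\ref{psi}) and then to eq.~(\ref{aprime}). In both cases
$c\to m$. We find $\psi>0$ and $a>0$ there, and then $\eps>0$ by
eq.~(\ref{a1}).

Second, suppose that (\ref{key}) fails for the first time at $t_1$. For
$t\le t_1$ the argument $\gamma-\eps=\delta-\gamma$ of $w'$ lies in
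$(-\gamma,\gamma]$. Hence
\begin{equation}\label{cone}
\rho'\ge\rho~,\qquad -G<b'\le G~.
\end{equation}
We show that in this range
\begin{equation}\label{left}
b\le0\quad\Longrightarrow\quad b'<0~,\quad\mbox{that is,}\quad\eps>\gamma~.
\end{equation}
Put $P=\im(Vw'-\nabla S)=Vb'+m-\cos\theta$. By eq.~(\ref{newton}),
\begin{equation}
P'=\im H(\bar F-w')
=\frac{\rho b}{r^3}(\rho'-\rho)-\frac{\rho^2}{r^3}(b'+G)~,
\end{equation}
which is negative when $b\le0$. Near $t=-\infty$ we have $b>0$. At a first
zero of $b$ we have $b'\le0$. Equality would give $Vb''=P'<0$, which is
impossible since $b>0$ earlier. So $b'<0$ and $P<m$ at that zero. Afterwards
$P$ decreases as long as $b\le0$, and $Vb'=P-m+\cos\theta$ stays negative.
This proves (\ref{left}).

Finally, we exclude each kind of failure at $t_1$.
\begin{itemize}
\item If $\psi=0$, then eq.~(\ref{psi}) gives $\psi'>0$. This cannot happen at
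a first zero.
\item If $\eps=0$, then $b>0$ by (\ref{left}). So $\psi=\theta<\pi/2$, and
eq.~(\ref{a1}) gives $a<0$, a contradiction.
\item If $a=0$ and $0<\psi<\pi/2$, then eq.~(\ref{aprime}) gives $a'>0$. This
cannot happen at a first zero.
\item If $a=0$ and $\psi\ge\pi/2$, then $\theta>\pi/2$, and
$\gamma<\eps<\pi/2$ by (\ref{left}). Eq.~(\ref{a2}) gives $a_2\le0$, that is,
$h^2M\le|\cos\theta|$. Hence
\[
\sin\eps>\sin\gamma=\frac{h^2M}{\sqrt{h^2\sin^2\theta+h^4M^2}}>h^2M~,
\]
and eq.~(\ref{a1}) gives $a>0$, a contradiction.
\end{itemize}
Thus (\ref{key}), (\ref{cone}) and (\ref{left}) hold for all $t$. In
particular each curve is a graph over $0<\rho<\infty$, with
\begin{equation}\label{slope}
\left|\frac{db}{d\ln\rho}\right|\le2k~.
\end{equation}

\subsubsection*{Neighboring solutions}

Let $\eta=\partial_Aw$ at fixed $t$. It obeys
\begin{equation}\label{lin}
\eta'=e^{i\delta}(p-ig)~,\qquad p=\partial_A\rho~,\quad g=\partial_AG~.
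\end{equation}
We write $\xi=\xi_1+i\xi_2=e^{i\eps}\eta$ and
$I+iJ=\overline{w'}\,\eta=\bar F\xi$. Here $J$ is the Jacobian of
$(t,A)\mapsto(\rho,b)$. Eq.~(\ref{dG}) gives
\begin{equation}\label{pg}
p=\xi_1\cos\eps+\xi_2\sin\eps~,\qquad g=\frac hr(I\cos\psi-J\sin\psi)~.
\end{equation}
We also introduce
\begin{equation}\label{AB}
{\cal A}=\int_{-\infty}^tV|F|^2dt~,\qquad B=-\int_{-\infty}^tG\,dt~.
\end{equation}
Both integrands are smooth functions of $u$ of order $|u|^2$. So the
integrals converge and may be differentiated in $A$. The three quantities
\begin{equation}
U=\frac{\rho J}{|F|^2}~,\qquad W=\xi_1\sin\delta~,\qquad
D=\im(e^{-i\delta}\eta)-\partial_AB
\end{equation}
vanish at $t=-\infty$. We now show that they obey the closed system
\begin{align}
W'&=2aU\sin\delta~, \label{W}\\
D'&=W+2U\sin\delta\tan\gamma~, \label{D}\\
U'&=W+U\Big[(\sin\delta+a)\tan\gamma+\frac{h|F|^2}{r\rho}\sin\psi\Big]~.
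\label{U}
\end{align}

By eq.~(\ref{lin}), $\xi_1'=-\eps'\xi_2+p\cos2\gamma+g\sin2\gamma$.
Eq.~(\ref{W}) says that this equals $\xi_1\cos\delta+2aU$. Both expressions
are real linear in $\xi$, so it suffices to compare them on a basis, using
eqs.~(\ref{eps}) and (\ref{pg}). For $\xi=F$ we have $U=0$, and the first
expression is
\[
|F|\big[\sin\eps\sin\gamma+\cos(\gamma-\eps)\cos2\gamma\big]=\rho\cos\delta~.
\]
For $\xi=i$ we have $I=G$, $J=\rho$ and $U=\cos^2\gamma$, and it is
\[
2\cos^2\!\gamma\,\Big[\sin\eps-\frac hr(\rho\cos\psi+G\sin\psi)\Big]
=2a\cos^2\!\gamma~.
\]
This proves eq.~(\ref{W}). Next, eq.~(\ref{lin}) gives
$D'=\sin\delta\,\re(e^{-i\delta}\eta)$. Eq.~(\ref{D}) follows from
\begin{equation}\label{xi1}
\xi_1=\frac{\rho I-GJ}{|F|^2}~,\qquad
\re(e^{-i\delta}\eta)=\frac{\rho I+GJ}{|F|^2}=\xi_1+2U\tan\gamma~.
\end{equation}
Last, the vector field $e^{i\delta}\nabla S/V$ has divergence
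$\cos\delta+hr'/r$ along the curve. Including the explicit $t$ dependence of
$\delta$, we get $J'=(\cos\delta+hr'/r)J+I\sin\delta$. We differentiate
$U=J\cos^2\gamma/\rho$ and use eqs.~(\ref{comp}) and (\ref{xi1}) to find
\[
U'=W+U\,(hr'/r-2\gamma'\tan\gamma)~.
\]
Substituting $2\gamma'=h\theta'-a-\sin\delta$ and using eq.~(\ref{polar2}),
we obtain eq.~(\ref{U}).

By (\ref{key}), all the coefficients in this system are positive. Near
$t=-\infty$, eq.~(\ref{start}) gives $J=(2r\rho/A)(1+o(1))$, so $U>0$ there.
As long as $U>0$ we have $W>0$ and hence $U'>0$. So $U$ and $W$ are always
positive. Eqs.~(\ref{D}) and (\ref{U}) then give $0<D'<2U'$. As a result,
\begin{equation}\label{pos}
J>0~,\qquad W>0~,\qquad 0<D<2U
\end{equation}
for all $t$ and $A$. Since $\xi=(\xi_1F+iJ)/\rho$, we also have
\begin{equation}\label{p}
\partial_A\rho=\frac{\xi_1\rho'+J\sin\eps}{\rho}>\xi_1>0~.
\end{equation}

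\subsubsection*{The curves fill the half plane}

At fixed $\rho$, the height $b$ increases with $A$ at the rate $J/\rho'>0$.
We show that it takes all real values.

Take the solution on the unstable manifold which has a fixed small value of
$u_1$ at a time $t_1$, and let $t_1\to-\infty$. For $t\le0$ we have
$b'\ge G|\cos\delta|$. So $b$ and $G$ have positive lower bounds on
$[t_1,0]$, independent of $t_1$. Thus $b(0)\to+\infty$, while $\rho(0)$ stays
between two positive constants by eq.~(\ref{Y}). By (\ref{slope}),
$b\to+\infty$ at every fixed $\rho$.

For the other direction, fix $T_0>0$ with $(\ell/k)e^{T_0}\ge2$. By
eq.~(\ref{smallA}) and (\ref{left}) there is an $A_0>0$ such that
\begin{equation}\label{A0}
A\le A_0\quad\Longrightarrow\quad
\begin{cases}
r<1 & \mbox{for } t\le T_0~,\\
b<0,\ b'<0 & \mbox{for } t\ge T_0~.
\end{cases}
\end{equation}
Consider $Z=\ln|y|^2=\ln(r-b)-b$. It has
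$\partial_\rho Z=(1+\cos\theta)/\rho$ and $\partial_bZ=-V$. Hence
\[
Z'=2k\cos\delta-Y+\big[hM\cot(\theta/2)-\sin\theta\big]\sin\delta~.
\]
For $b<0$ the bracket is at most $2k$ in absolute value. Therefore
\begin{equation}\label{Z}
|Z'-2k+Y|\le8ke^{-t}\qquad(A\le A_0,\ t\ge T_0)~.
\end{equation}
Fix $0<\rho_a<\rho_b$ and let $A\to0$. Then $Y(\infty)\to0$, by
eq.~(\ref{smallA}) and dominated convergence in eq.~(\ref{Y}). On the part
$\rho_a\le\rho\le\rho_b$ of the curve we thus have $t\to+\infty$, $Z'\to2k$
and $\rho'/\rho\to1$ uniformly. Since $Z\ge\ln\rho$ for $b<0$,
\[
\liminf_{A\to0}Z|_{\rho=\rho_b}\ge\ln\rho_a+2k\ln(\rho_b/\rho_a)~.
\]
The right side diverges as $\rho_a\to0$. So $b\to-\infty$ at $\rho=\rho_b$.

We conclude that $(t,A)\mapsto w$ is a diffeomorphism from
${\bf R}\times(0,\infty)$ onto the half plane. In particular there is exactly
one pair $(t_e,A)$ with
\begin{equation}\label{end}
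\rho(t_e)=L/R~,\qquad b(t_e)=-x_0/R~,
\end{equation}
and it depends smoothly on $x_0$. From now on $\Sigma$ denotes the part
$t\le t_e$ of this $\Sigma_A$. It is a disc bounded by the loop (\ref{loop}).

\subsection{The fivebrane of least area}\label{least}

Let $Q^\circ$ be the region $\rho>0$. Its complement in $Q={\bf R}^4$
consists of the two planes $u_1=0$ and $u_2=0$. We may now regard ${\cal A}$
and $B$ as smooth functions on $Q^\circ$. With $\chi=\sigma+m\phi$, we define
the closed two-form
\begin{equation}
\Omega=d{\cal A}\wedge d\phi+dB\wedge d\chi~.
\end{equation}

To evaluate it we need the gradient of ${\cal A}$. Eq.~(\ref{newton}) and the
symmetry of $H$ give
\[
(VI)'=\re\big(F\,\partial_A(V\bar F)\big)+\tfrac12V\partial_A|F|^2
=\partial_A(V|F|^2)~.
\]
Also $|VI|\le V|F||\eta|\to0$ as $t\to-\infty$. So $\partial_A{\cal A}=VI$,
and together with $\partial_t{\cal A}=V|w'|^2$ this means
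\begin{equation}\label{grad}
\nabla{\cal A}=Vw'~.
\end{equation}
The following one-forms are therefore an orthonormal coframe:
\begin{equation}
e^1=\frac{d{\cal A}}{|K|}~,\quad
e^2=|K|\,d\phi-\frac{G\,d\chi}{|K|}~,\quad
e^3=\frac{VJ\,dA}{|K|}~,\quad
e^4=\frac{\rho\,d\chi}{|K|}~.
\end{equation}
Here $e^1$ and $e^2$ are dual to the unit vectors along $\partial_t$ and $K$.
We have
\[
\Omega-e^1\wedge e^2=\Big(dB+\frac{G\,d{\cal A}}{|K|^2}\Big)\wedge d\chi~.
\]
The one-form in parentheses vanishes on $\partial_t$. On $\partial_A$ it
equals $\partial_AB+GI/|F|^2=U-D$, because
$\im(e^{-i\delta}\eta)=(\rho J-GI)/|F|^2$. Since
$e^3\wedge e^4=U\,dA\wedge d\chi$, we arrive at
\begin{equation}\label{Omega}
\Omega=e^1\wedge e^2+\Big(1-\frac DU\Big)\,e^3\wedge e^4~.
\end{equation}
By (\ref{pos}), the coefficient in parentheses lies strictly between $-1$ and
$1$. So $\Omega$ is a strict convex combination of
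$e^1\wedge e^2\pm e^3\wedge e^4$. By Wirtinger's inequality, $\Omega$ is at
most the area form on every oriented plane. Equality holds only on the plane
spanned by $(\partial_t,K)$.

The form $\Omega$ is bounded, and the complement of $Q^\circ$ has codimension
two. Take a cutoff function which vanishes within a distance $\epsilon$ of
this complement and equals one beyond $2\epsilon$. Its gradient has integral
$O(\epsilon)$ on compact sets. Hence $d\Omega=0$ as a distribution on all of
${\bf R}^4$. Convolution then gives smooth closed, hence exact, forms
$\Omega_j$ which converge to $\Omega$ pointwise on $Q^\circ$. On each compact
set they are at most $1+o(1)$ times the area form on every plane, since the
metric is continuous.

Let $\tilde\Sigma$ be any compact oriented surface bounded by the loop
(\ref{loop}). We allow any genus, several components, multiplicities and
singularities; precisely, $\tilde\Sigma$ is an integral current of compact
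support. Then
\begin{equation}\label{min}
\Area(\Sigma)=\lim_j\int_\Sigma\Omega_j
=\lim_j\int_{\tilde\Sigma}\Omega_j\le\Area(\tilde\Sigma)~.
\end{equation}

Suppose that equality holds. Then the tangent planes of $\tilde\Sigma$ in
$Q^\circ$ contain $\partial_t$ almost everywhere, and so do those of the
cycle $X=\tilde\Sigma-\Sigma$. For a two-form $\beta$ of compact support in
$Q^\circ$,
\[
\int_X{\cal L}_{\partial_t}\beta
=\int_Xd\,\iota_{\partial_t}\beta+\int_X\iota_{\partial_t}d\beta=0~.
\]
So $\int_X\beta$ does not change when $\beta$ is carried by the flow of
$\partial_t$. This flow is complete on $Q^\circ$ and takes the support of
$\beta$ to $\rho=\infty$. Hence $\int_X\beta=0$, and $X$ is supported on the
two planes. By the constancy theorem\cite{Federer}, a two-cycle supported on
a connected surface is a constant multiple of that surface. We apply this to
each punctured plane. Since $X$ has compact support, $X=0$.

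This proves (i): {\it the disc $\Sigma$ is the unique surface of least area
bounded by the loop.}

We add a remark on the point $r=0$. In the conformal coordinate
$z=e^{(t+i\phi)/n}$, the surface is a harmonic map of finite energy from a
punctured disc. Such a map extends smoothly over the puncture.\cite{SU} By
eq.~(\ref{start}) its two components begin with $A\bar z^{N-n}$ and
$(\ell/k)Az^N$. So there is a branch point if $N-n\ge2$. If $N=n+1$, each
$\Sigma_A$ is a smooth, complete, embedded, area-minimizing plane which is not
holomorphic. In flat ${\bf R}^4$ no such surface exists, since complete
oriented parabolic stable minimal surfaces are holomorphic.\cite{Micallef} In
$Q$, the minimal surfaces invariant under $\partial_\sigma$ are also
holomorphic.\cite{LO} The closest earlier example known to us is the compact
minimal sphere in the Atiyah-Hitchin manifold.\cite{MW,TW}

\subsection{The type IIA limit}\label{IIA}

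We now send $R\to0$ with $L$ and $x_0$ fixed, and write $\Lambda=\ln(L/R)$.
We follow the image of $\Sigma$ in the base ${\bf R}^3$ and also its
fourbrane charge. For a continuous function $f$ on ${\bf R}^3$, the charge
along $x^6$ is measured by
\begin{equation}\label{charge}
q_R(f)=\frac1{4\pi}\int_\Sigma f\,dx^6\wedge\Theta
=-\frac n2\int\langle f\rangle\,M\,dx^6~.
\end{equation}
The last integral runs along the curve $w(t)$, and $\langle f\rangle$ is the
average over $\phi$. One supersymmetric fourbrane on an interval contributes
the integral of $f$ over that interval. This definition needs no choice of
Dirac string.

Two observations decide which solution occurs. If $A\le A_0$, then
$b(t_e)<0$ for $R<L$ by (\ref{A0}). On the other hand, let $A\ge A_1$ for a
fixed $A_1>0$. By (\ref{p}), $\rho(0)$ lies between a positive constant and
$2k$. Then (\ref{cone}) gives, for small $R$,
\begin{equation}\label{large}
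0<t_e=O(\Lambda)~,\qquad\int_0^{t_e}|b'|\,dt=O(\Lambda)~.
\end{equation}
For $t\le0$ we have $b'>0$ by eq.~(\ref{comp}), so $b(0)>0$ and
$b(t_e)\ge-O(\Lambda)$. Comparing with eq.~(\ref{end}), we see that $A\to0$
if $x_0>0$, and that $A>A_0$ if $x_0\le0$.

\subsection*{(a) $x_0>0$}

Here (\ref{A0}) applies, and we divide the curve into three parts. The part
$t\le T_0$ lies within a distance $R$ of the sixbrane. The total variation of
$x^6$ on it is $O(R)$, by eq.~(\ref{smallA}). The part $\rho\ge1$ covers the
annulus $R\le|v|\le L$ exactly $n$ times. It ends at $x^6=0$, and by
(\ref{slope}) the total variation of $x^6$ on it is at most $2kR\Lambda$.
Neither part contributes to the limit of $q_R$.

On the part in between, $|v|\le R$ and $x^6$ decreases monotonically from
$x_0+O(R)$ to $O(R\Lambda)$. Thus the image of $\Sigma$ is within Hausdorff
distance $O(R\Lambda)$ of the union of the flat disc $\{x^6=0,\ |v|\le L\}$
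and the segment $\{v=0,\ 0\le x^6\le x_0\}$. Where $|b|\ge R^{-1/2}$ on this
part, $\theta\to\pi$ and $M\to2k$ uniformly. The rest of it has extent at most
$R^{1/2}$ in $x^6$. Hence
\begin{equation}
q_R(f)\to N\int_0^{x_0}f(0,x^6)\,dx^6~.
\end{equation}
There are $N$ fourbranes between the $n$ NS fivebranes and the sixbrane.

\subsection*{(b) $x_0=0$}

Here $b(0)=O(\Lambda)$ by (\ref{large}). Since $b$ is monotone for $t\le0$,
the total variation of $x^6$ on the whole curve is $O(R\Lambda)$. The image
of $\Sigma$ is within $O(R\Lambda)$ of the flat disc, and $q_R(f)\to0$. There
is no fourbrane.

\subsection*{(c) $x_0<0$}

By (\ref{large}), the part $t\ge0$ is within $O(R\Lambda)$ of the flat disc
and does not contribute to the limit of $q_R$. On the part $t\le0$ we have
$|v|\le2kR$, and $x^6$ increases monotonically from $x_0$ to $O(R\Lambda)$.
This gives the segment $\{v=0,\ x_0\le x^6\le0\}$, again with error
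$O(R\Lambda)$. Where $b\ge R^{-1/2}$ on this part, $\theta\to0$ and
$M\to2\ell$ uniformly. Hence
\begin{equation}
q_R(f)\to(n-N)\int_{x_0}^0f(0,x^6)\,dx^6~.
\end{equation}
There are $N-n$ anti-fourbranes.

\bigskip
This proves (ii). Count the fourbranes which end on the NS fivebranes from the
right, minus those which end from the left. This number is $N-n$ in case (c)
and $N$ in case (a). Thus the crossing creates exactly one fourbrane for each
NS fivebrane, although supersymmetry is broken at every finite $R$.

\section{Energy And Bending Of The Fivebrane}\label{EB}

The BPS bound on the area is $R^2\int_\Sigma\omega$, which depends only on
the boundary. Since $S'=V|F|^2\cos\delta$, the area above the bound is
\begin{equation}\label{E}
{\cal E}=2\pi nR^2({\cal A}-S)\big|_{t_e}
=2\pi nR^2\int_{-\infty}^{t_e}(MG+\rho^2+\rho\sin\theta)(1-\cos\delta)\,dt~.
\end{equation}
Multiplied by the brane tension, this is the vacuum energy density. By
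eq.~(\ref{grad}) and (\ref{cone}),
$\partial{\cal E}/\partial x_0=-2\pi nR\,P(t_e)<0$. So ${\cal E}$ is
positive, smooth and strictly decreasing in $x_0$. We evaluate it in the IIA
limit, using $1-\cos\delta=e^{-t}\sin\delta$.

\subsection*{Energy with anti-fourbranes}

Let $x_0\le0$. Since $\rho<2ke^t$, the integrand of eq.~(\ref{E}) is bounded
for $t\ge0$. By (\ref{large}) this range contributes $O(\Lambda)$ to the
integral. For $t\le0$ we have $1-\cos\delta=2+O(e^t)$ and $b'=G+O(e^t)$.
There $\theta<\pi/2$, so
\[
0\le(M-2\ell)G\le2kr(1-\cos\theta)\le2k\rho=O(e^t)~.
\]
The integrand is thus $4\ell b'+O(e^t)$, and the integral is
$4\ell|x_0|/R+O(\Lambda)$. This proves eq.~(\ref{Eminus}). The leading term
is twice the area of $N-n$ tubes of length $|x_0|$, as it should be for
branes of the wrong orientation.

\subsection*{Energy with fourbranes}

Let $x_0>0$, so that $A\to0$. The limiting configuration has no
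anti-fourbrane, and the energy is exponentially small. Define $t_*$ by
\begin{equation}
e^{-2kt_*}=\frac{\ell^2A^2}{2k^2}~.
\end{equation}
Then $t_*\to\infty$, and $A^2=o(e^{-2t_*})$ because $k>1$.

Fix $T\ge T_0$. Eq.~(\ref{smallA}) gives $Z(T)$, and integrating (\ref{Z})
gives, for $t\ge T$,
\begin{equation}\label{Zint}
Z(t)=\ln2+2k(t-t_*)-\int_T^tY\,dt+O(e^{-T})+o(1)~.
\end{equation}
The term $O(e^{-T})$ is uniform in $A$ and $t$. The term $o(1)$ is
independent of $t$ and vanishes as $A\to0$ at fixed $T$. Since $r\le e^Z$ for
$b<0$, the choice $T=T_0$ gives
\begin{equation}\label{dom}
G\le C\min\big(1,e^{2k(t-t_*)}\big)\qquad(t\ge T_0)~,
\end{equation}
with a constant $C$. For any fixed $T$, the range $t\le T$ contributes
$O(A^2)$ to the integrals in eqs.~(\ref{Y}) and (\ref{E}). Hence
$Y(\infty)=O(e^{-2t_*})$. We insert this in eq.~(\ref{Zint}), and let first
$A\to0$ and then $T\to\infty$. We obtain
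\begin{equation}\label{Zlim}
Z(t)=\ln2+2k(t-t_*)+o(1)\qquad\mbox{if $t\to\infty$ and $t=O(t_*)$}~.
\end{equation}

Put $t=t_*+s$ with $s$ fixed. Then $\rho=Y\cosh t\to0$. By eq.~(\ref{Zlim}),
$b\to-r_0(s)$, where
\begin{equation}
r_0e^{r_0}=e^{2ks}~,\qquad G\to\frac{2kr_0}{1+r_0}=\frac{dr_0}{ds}~.
\end{equation}
Since $k>1$, the bound (\ref{dom}) times $e^{-2s}$ is integrable in $s$.
Dominated convergence gives
\begin{equation}\label{ck}
e^{2t_*}\int_{T_0}^tGe^{-2t}dt\ \to\
\int_0^\infty r_0^{-1/k}e^{-r_0/k}dr_0
=k^{1-1/k}\,\Gamma(1-1/k)\equiv c_k
\end{equation}
whenever the upper limit satisfies $t-t_*\to\infty$. In the same way
$e^{2t_*}Y(t)\to4c_k$.

Next we express $t_*$ through the boundary data. The relation
$L/R=Y(t_e)\cosh t_e$ first shows that $t_e\ge2t_*+\Lambda-O(1)$. So the last
limit applies at $t_e$, and
\begin{equation}\label{te}
t_e=2t_*+\ln\frac{L}{2c_kR}+o(1)~.
\end{equation}
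By eq.~(\ref{end}),
\begin{equation}
e^{Z(t_e)}=\frac{x_0+\sqrt{x_0^2+L^2}}{R}\;e^{x_0/R}~.
\end{equation}
Eqs.~(\ref{Zint}) and (\ref{te}) give $Z(t_e)\le2k(t_*+\Lambda)+O(1)$. So
$t_*$ is at least of order $x_0/R$, and $t_e=O(t_*)$. We may therefore use
eq.~(\ref{Zlim}) at $t_e$, with the result
\begin{equation}\label{tstar}
e^{-2t_*}=\Big(\frac{L}{2c_kR}\Big)^2\big(2e^{-Z(t_e)}\big)^{1/k}(1+o(1))~.
\end{equation}

It remains to evaluate eq.~(\ref{E}). At fixed $s$ we have $M\to2k$ and
$e^{2t}(1-\cos\delta)\to2$. As in eq.~(\ref{ck}), the term $MG$ contributes
$4kc_ke^{-2t_*}(1+o(1))$ to the integral. For $t\ge T$ the other two terms of
the integrand add up to at most $Y^2+Ye^{-t}$. Their contribution is at most
\[
O(A^2)+t_eY(\infty)^2+e^{-T}Y(\infty)~.
\]
This is $o(e^{-2t_*})$, since $T$ is arbitrary. Thus
${\cal E}=8\pi nkc_kR^2e^{-2t_*}(1+o(1))$. Substituting eq.~(\ref{tstar}), we
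obtain eq.~(\ref{Eplus}). This completes the proof of (iii).

For example, two fourbranes on a single NS fivebrane have
\begin{equation}
{\cal E}=4L^2\left(\frac{\pi R}{x_0+\sqrt{x_0^2+L^2}}\right)^{1/2}
e^{-x_0/2R}\,(1+o(1))~.
\end{equation}
The factor $1/\Gamma(1-n/N)$ in eq.~(\ref{Eplus}) vanishes as $n/N\to1$,
where the $s$-rule is restored. The decay with the separation is exponential,
whereas it is an inverse cube in the Yang-Mills regime of Ref.~\cite{CHP}.

\subsection*{Winding does not fix the bending}

On a holomorphic end with $\sigma=-m\phi$ one has
$b=-m\ln\rho+{\rm const}+o(1)$. This relation between winding and bending
underlies the counting of the $\beta$-function by vortices in
Refs.~\cite{Witten,Y}. It fails on the complete surfaces $\Sigma_A$.

As $t\to\infty$ we have $\rho=Y\cosh t$ and $b=O(t)$. So $G=m+O(te^{-t})$ and
$Y=Y(\infty)+O(e^{-2t})$. Integrating $b'=Y-G\cos\delta$, we find
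\begin{equation}
b=\big(Y(\infty)-m\big)\ln\rho+{\rm const}+o(1)~.
\end{equation}
By (\ref{p}) we have $\partial_AY>W$, and $W$ is positive and increasing in
$t$. So $Y(\infty)$ is strictly increasing in $A$, and it is continuous by
eq.~(\ref{Y}). We have seen that it tends to zero as $A\to0$. As $A\to\infty$,
$b\to+\infty$ at fixed $\rho$, while $\rho(0)$ stays between positive
constants. By (\ref{slope}) and (\ref{cone}), $b\to+\infty$ also at each fixed
$t$. Then $G\to m-1$, and eq.~(\ref{Y}) gives $Y(\infty)\to2(m-1)$.

As a result, when the sixbrane moves from $x_0=+\infty$ to $x_0=-\infty$ at
fixed $R$ and $L$, the coefficient of $\ln\rho$ passes exactly once through
every value in the interval
\begin{equation}
-m<Y(\infty)-m<m-2~,
\end{equation}
while the winding stays fixed. The holomorphic value $-m$ is never attained.
A similar change of the behavior at infinity was found for the lifts of
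metastable ${\cal N}=1$ configurations in Ref.~\cite{BGHSS}.

\end{document}
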